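\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vol}{\mathrm{vol}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
  {\Large \textbf{Separable mixtures of a basis in any dimension}}\\[20pt]
  {\large \textbf{Abstract}} \\
\end{center}
{\small The mixtures of an orthonormal basis of a $d\times d$ system form a
simplex. For every basis the separable states are shown to fill at least a
fraction $(c/\sqrt d)^{d^2}$ of it, and an upper bound is given in terms of
the Schmidt coefficients of the basis states. For maximally entangled bases
the upper bound is $(C\ln d/\sqrt d)^{d^2}$. Apart from the absolute constants
$c$ and $C$ both bounds are attained, the first by generic bases and the second
by products of Bell states. This carries Ericsson's comparison of two-qubit
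tetrahedra~[1] over to all bases and all dimensions.}

\vspace{10mm}

One would like to know how much separability is left when the states of an
entangled basis are mixed. For a one-parameter family of two-qubit bases
Ericsson~[1] found the separable region exactly, and saw it shrink as the basis
becomes more entangled. Here we will bound the volume of this region for an
arbitrary basis of two $d$-level systems, and find its smallest possible order.

We call a matrix on $\mathbb{C}^d\otimes\mathbb{C}^d$ separable, whatever its
trace, if it is a sum of tensor products of positive semidefinite matrices. A
separable $\rho$ has a positive partial transpose, $\rho^{T_b}\geq0$ (it is
PPT)~[2], and for $d=2$ the converse holds~[3]. For larger $d$ there are PPT
states that are entangled, so the boundary can no longer be found from a
determinant as in~[1].

For the two-qubit Bell basis the separable region is an octahedron of half the
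volume of the tetrahedron~[4], the core of Aravind's stella octangula~[5].
Singh, Kunjwal and Simon~[6] studied the separable fraction as a function of
the basis. They found numerically that $1/2$ is its minimum for two qubits, and
that the standard Bell basis does not give the minimum for two qutrits. Their
data in small dimensions suggested a decay exponential in $d^2$. The ``magic
simplex'' of the Weyl Bell basis~[7] and some of its relatives have been
explored numerically by Popp and Hiesmayr~[8]. The best lower bound we know of
for a general basis is $(c/d)^{d^2}$. It comes from the theorem of Gurvits and
Barnum~[9] that $I+X$ is separable for hermitian $X$ with $\Tr X^2\leq1$. The
volume of all separable states, and the threshold for unitarily invariant
random states, are governed by the scale $1/\sqrt d$~[10]. But a single simplex
has measure zero among the states, and these results do not bound its separable
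part.

Let $d\geq2$ and $N=d^2$, and let $|\psi_i\rangle$, $i=1,\dots,N$, be an
orthonormal basis with projectors $\rho_i$. Write
$|\psi_i\rangle=\sum_{st}(A_i)_{st}|st\rangle$. The operator norm
$\mu_i=\|A_i\|$ is the largest Schmidt coefficient; it is $1$ for a product
state and $1/\sqrt d$ for a maximally entangled one. Let $f$ be the fraction of
the simplex of mixtures that is separable. It is convenient to work with the
convex body
\begin{equation}\label{K}
  K=\Big\{w\in\mathbb{R}^N:\ w_i\geq0,\ \sum_iw_i\leq1,\
  \sum_iw_i\rho_i\ \mbox{separable}\Big\}\ ,\qquad f=N!\,\vol K\ .
\end{equation}
Below, $c$ and $C$ are positive absolute constants which may change from line
to line, $|\cdot|$ is the euclidean length, and the $g_i$ are independent
standard real Gaussian variables. We will show that \emph{for every basis}
\begin{equation}\label{main}
  \left(\frac{c}{\sqrt d}\right)^{N}\ \leq\ f\ \leq\
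  C^N\prod_{i=1}^N\min\{1,\ \mu_i\ln d\}\ .
\end{equation}
In particular, \emph{for every maximally entangled basis}
\begin{equation}\label{bell}
  \left(\frac{c}{\sqrt d}\right)^{N}\ \leq\ f\ \leq\
  \left(\frac{C\ln d}{\sqrt d}\right)^{N}\ .
\end{equation}
Two special cases will then show that the lower bound in (\ref{main}) and the
upper bound in (\ref{bell}) cannot be improved, except in the constants.

For the lower bound we need a separable neighbourhood of the identity that
reaches further than the Gurvits--Barnum ball in most directions. For hermitian
$X=\sum_{st}|s\rangle\langle t|\otimes X_{st}$ put
\begin{equation}
  \nu(X)=\max\big\{\|X\|,\ \|X^{T_b}\|,\ \|\Tr_aX^2\|^{1/2}\big\}\ .
\end{equation}
We claim that
\begin{equation}\label{crit}
  \nu(X)\leq1\quad\Longrightarrow\quad 32\,I+X\ \mbox{ is separable.}
\end{equation}
The proof uses the truncation and iteration by which Haagerup, Pisier and Musat
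obtained noncommutative Khintchine inequalities~[11], with a moment estimate in
the manner of Buchholz~[12]. Li and Shi~[13] have used such an iteration to
compare global and product observables.

Let $z$ be a standard complex Gaussian vector in $\mathbb{C}^d$. The functions
$\xi_{st}=\bar z_sz_t-\delta_{st}$ are orthonormal. For a hermitian $d\times d$
matrix function $F(z)$ define
\begin{equation}
  \Lambda(F)=\E\big[(|z\rangle\langle z|-I)\otimes F(z)\big]\ ,\qquad
  \Lambda(F)_{st}=\E\,\bar\xi_{st}F\ .
\end{equation}
Then $X=\Lambda(S)$ with the hermitian matrix $S=\sum_{st}\xi_{st}X_{st}$.
Given a unit vector $|\phi\rangle=\sum_s|s\rangle\otimes|\phi_s\rangle$, let
$\phi(z)$ stand for either $\sum_s\bar z_s\phi_s$ or $\sum_sz_s\phi_s$. If
$\nu(X)\leq1$, then
\begin{equation}\label{wick}
  \|\E S^4\|\leq 4!\ ,\qquad \E\,\langle\phi(z)|S^4|\phi(z)\rangle\leq5!\ .
\end{equation}
Indeed, Wick's formula expands these expectations in at most $4!$ and $5!$
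pairings, and the subtraction of $\delta_{st}$ removes those that pair the two
indices of one factor $S$. Read a remaining term from right to left. Each index
of a factor $X_{st}$ is either opened, if its partner stands to the left, or
closed, if its partner stands to the right. So the factor acts as one of
\[
  \sum_{st}|s\rangle\langle t|\otimes X_{st}\ ,\quad
  \sum_{st}|t\rangle\langle s|\otimes X_{st}\ ,\quad
  \sum_{st}|st\rangle\otimes X_{st}\ ,\quad
  \sum_{st}\langle st|\otimes X_{st}\ ,
\]
tensored with the identity on the other open indices. These operators have the
norms $\|X\|$, $\|X^{T_b}\|$ and, twice, $\|\Tr_aX^2\|^{1/2}$. Each term is
therefore a product of contractions, taken in the second case between the unit
vectors $\langle\phi|$ and $|\phi\rangle$. This gives (\ref{wick}).

Now write $S=F_0+R$, where $F_0$ is $S$ with its eigenvalues clipped to
$[-8,8]$. Since $|s|-8\leq s^2/32$ for real $s$, we have $R^2\leq S^4/32^2$.
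Put $X'=\Lambda(R)$. Bessel's inequality gives
$\Tr_aX'^2=\sum_{st}X_{st}'^{\dagger}X'_{st}\leq\E R^2$, whose norm is at most
$24/32^2$. With the first choice of $\phi(z)$,
\begin{equation}
  \langle\phi|X'|\phi\rangle=\E\,\langle\phi(z)|R|\phi(z)\rangle
  -\sum_s\langle\phi_s|\E R|\phi_s\rangle\ ,
\end{equation}
and the second choice gives the same formula for $X'^{T_a}$, which has the same
norm as $X'^{T_b}$. As $\E|\phi(z)|^2=1$, the Cauchy--Schwarz inequality and
(\ref{wick}) bound both norms by $(\sqrt{120}+\sqrt{24})/32<1/2$. Thus
$X=\Lambda(F_0)+X'$ with $\nu(X')\leq1/2$. Repeating this with $2X'$, and so
on, we obtain $X=\Lambda(F)$ with $\|F(z)\|\leq8+4+\dots=16$ for all $z$. Then
\begin{equation}
  32\,I+X=\E\big[|z\rangle\langle z|\otimes(16\,I+F)\big]
  +I\otimes(16\,I-\E F)
\end{equation}
is separable, which proves (\ref{crit}).

We apply this to $X=\sum_iu_i\rho_i$, with $u$ uniformly distributed in the
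cube $[-1,1]^N$. Always $\|X\|\leq1$, and hence $\|\Tr_aX^2\|\leq d$. For the
partial transpose we use the inequality of Bandeira, Boedihardjo and van
Handel~[14]. For hermitian $N\times N$ matrices $B_i$ it reads
\begin{equation}\label{bbh}
  \E\Big\|\sum_ig_iB_i\Big\|\leq C\Big\|\sum_iB_i^2\Big\|^{1/2}
  +C(\ln N)^{3/2}\sup_{\Tr M^\dagger M\leq1}
  \Big(\sum_i|\Tr B_iM|^2\Big)^{1/2}\ .
\end{equation}
The matrices $B_i=\rho_i^{T_b}$ are orthonormal, so the supremum equals $1$.
From the Schmidt decomposition,
\begin{equation}\label{var}
  \sum_i(\rho_i^{T_b})^2=\sum_i\Tr_b\rho_i\otimes(\Tr_a\rho_i)^T
  \leq\sum_i\Tr_b\rho_i\otimes I=d\,I\ .
\end{equation}
By Jensen's inequality the replacement of $g_i$ by $u_i$ increases the mean
norm by at most a factor $\sqrt{\pi/2}$. Hence $\E\|X^{T_b}\|\leq C\sqrt d$,
and $\nu(X)\leq C\sqrt d$ on at least half of the cube. For these $u$, and
$\eta=c/\sqrt d\leq1$, the weights $w_i=(1+\eta u_i)/2N$ belong to $K$ by
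(\ref{crit}). Therefore
\begin{equation}\label{cube}
  f\geq\tfrac12\,N!\,(\eta/N)^N\geq\tfrac12(\eta/e)^N\ ,
\end{equation}
which is the lower bound in (\ref{main}).

For the upper bound, note that the weights of a mixture are its diagonal
elements in the basis. So $K$ lies in the convex hull of the origin and the
probability vectors
\begin{equation}
  p_i(x,y)=|\langle\psi_i|x\otimes y\rangle|^2=|x^\dagger A_i\bar y|^2\ ,
  \qquad |x|=|y|=1\ .
\end{equation}
Urysohn's inequality~[15] says that a compact convex set
$Q\subset\mathbb{R}^k$ has volume at most $(\omega/\E|g|)^k$ times that of the
unit ball, where $\omega=\E\sup_{q\in Q}\sum_ig_iq_i$. The ball has volume at
most $(2\pi e/k)^{k/2}$, and $\E|g|\geq\sqrt{2k/\pi}$, so
\begin{equation}\label{ury}
  \vol Q\leq(6\,\omega/k)^k\ .
\end{equation}
To estimate $\omega$ we will use the following fact. \emph{Let $H_1,\dots,H_N$
be hermitian $2d\times2d$ matrices of norm at most $1$, let $0<\mu_i\leq1$, and
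put $a_i(\tau)=\Tr H_i\tau$. Then}
\begin{equation}\label{chain}
  \E\sup_\tau\Big|\sum_ig_i\mu_i\,a_i(\tau)^2\Big|\leq C\ln d\ ,
\end{equation}
\emph{where $\tau$ runs over the density matrices with
$\sum_i\mu_i^2a_i(\tau)^2\leq1$.}

Sums of this kind are familiar from the restricted isometry problem~[16]. We
approximate $\tau$ by matrix multiplicative weights, as in the online learning
of quantum states~[17], and separate the coordinates by size, as Haviv and
Regev do~[16]. A descent in relative entropy, encoded by a record of its steps,
is used for Fourier and Hadamard matrices by Burstein, Iosevich and
Krause~[18]. Since we need a weighted form for matrices, we give the whole
argument.

Fix $\tau$, write $a_i=a_i(\tau)$, and put $\epsilon_j=2^{-j}$ and
$m=\lceil\log_2d\rceil$. Start from $\sigma=I/2d$ and go through the stages
$j=1,\dots,m$. In stage $j$, as long as some $i$ has
$|a_i-a_i(\sigma)|>\epsilon_j$, take the first such $i$, let $s$ be the sign of
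$a_i-a_i(\sigma)$, and replace $\sigma$ by the normalization of
$\exp(\ln\sigma+s\epsilon_jH_i)$. The Golden--Thompson inequality and
Hoeffding's lemma give
\[
  \ln\Tr\exp(\ln\sigma+s\epsilon_jH_i)\leq
  \ln\Tr\,\sigma e^{s\epsilon_jH_i}\leq
  s\epsilon_ja_i(\sigma)+\epsilon_j^2/2\ .
\]
Each step therefore lowers the relative entropy $\Tr\,\tau(\ln\tau-\ln\sigma)$
by at least $\epsilon_j^2/2$. It starts at no more than $\ln2d$ and is never
negative, so the numbers $n_j$ of steps in the stages satisfy
$\sum_jn_j\epsilon_j^2\leq2\ln2d$. We record the pair $(i,s)$ at each step and
a marker at the end of each stage. After stage $j$ the record is a word of
length $\ell_j=j+n_1+\dots+n_j$ in $2N+1$ letters, and
\begin{equation}\label{len}
  \sum_j\epsilon_j^2\ell_j\leq\tfrac49+\tfrac83\ln2d\ .
\end{equation}

Let $\sigma_j$ be the state after stage $j$. Put $b_i^j=a_i(\sigma_j)$ if
$|a_i(\sigma_j)|>2\epsilon_j$ and $b_i^j=0$ otherwise, and put $b^0=0$. Then
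$|a_i-b_i^j|\leq3\epsilon_j$. The increment $\delta_i^j=b_i^j-b_i^{j-1}$ has
modulus at most $9\epsilon_j$, and vanishes unless $|a_i|>\epsilon_j$. With
$r_j^2=\sum_i(\mu_i\delta_i^j)^2$ it follows that
\begin{equation}\label{mass}
  \sum_jr_j^2\leq81\sum_i\mu_i^2\sum_{j:\,\epsilon_j<|a_i|}\epsilon_j^2
  \leq108\sum_i\mu_i^2a_i^2\leq108\ .
\end{equation}
We expand the square in the telescoping sum
\begin{equation}\label{tele}
  a_i^2=\sum_{j=1}^m\delta_i^j\,(2a_i-b_i^{j-1}-b_i^j)+(a_i-b_i^m)^2\ .
\end{equation}
The last term is at most $9/N$, and contributes at most $9$ to (\ref{chain}).

A record that ends with stage $j$ determines $j$, $b^{j-1}$, $b^j$ and $r_j$.
For each such record let $Y$ be the supremum of
$|\sum_ig_i\mu_i\delta_i^j(2a_i(\tau)-b_i^{j-1}-b_i^j)|$ over the $\tau$ that
produce it. For hermitian $D\times D$ matrices one has~[19]
\begin{equation}\label{nck}
  \E\Big\|\sum_ig_iB_i\Big\|\leq\sqrt{2\ln2D}\ \Big\|\sum_iB_i^2\Big\|^{1/2}\ .
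\end{equation}
Taking $B_i=\mu_i\delta_i^jH_i$ and using $|b_i^j|\leq1$ we get
$\E Y\leq r_j(2\sqrt{2\ln4d}+2)$. Moreover
$|2a_i-b_i^{j-1}-b_i^j|\leq9\epsilon_j$, so $Y$ is a Lipschitz function of $g$
with constant $9\epsilon_jr_j$. By Gaussian concentration~[15], for $t\geq0$,
\begin{equation}\label{conc}
  Y\leq r_j\big(2\sqrt{2\ln4d}+2\big)
  +9\epsilon_jr_j\big(\sqrt{2\ell_j\ln(4N+2)}+t\big)
\end{equation}
fails with probability at most $(4N+2)^{-\ell_j}e^{-t^2/2}$. There are at most
$(2N+1)^\ell$ records of length $\ell$. Hence (\ref{conc}) holds for all
records at once, except with probability $e^{-t^2/2}$. On this event we sum
(\ref{conc}) over the $m$ records of any given $\tau$, and use the
Cauchy--Schwarz inequality with (\ref{len}) and (\ref{mass}). The sum is at
most
\[
  C\big(\sqrt{m\ln4d}+\sqrt{\ln(4N+2)\ln2d}+t\big)\leq C(\ln d+t)\ .
\]
Integration over $t$ completes the proof of (\ref{chain}).

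Let $\mathcal{I}$ be the set of $i$ with $\mu_i\ln d\leq1$, and let $k$ be its
size; if $k=0$ there is nothing to prove. Choose
\begin{equation}
  H_i=\frac1{\mu_i}\begin{pmatrix}0&A_i\\A_i^\dagger&0\end{pmatrix}
  \quad(i\in\mathcal{I})\ ,\qquad H_i=0\quad(i\notin\mathcal{I})\ .
\end{equation}
For the projector $\tau$ onto $(x\oplus\bar y)/\sqrt2$ and $i\in\mathcal{I}$ we
have $\mu_ia_i=\mathrm{Re}\,x^\dagger A_i\bar y$, so that
$\sum_i\mu_i^2a_i^2\leq\sum_ip_i=1$. Multiplying $A_i$ by $-\sqrt{-1}$ gives
the imaginary part instead. Two applications of (\ref{chain}) show that the
convex hull of $0$ and the vectors $(p_i/\mu_i)_{i\in\mathcal{I}}$ has
$\omega\leq C\ln d$. The remaining coordinates of a point of $K$ lie in a
simplex of volume $1/(N-k)!$. From (\ref{ury}),
\begin{equation}
  f\leq\frac{N!}{(N-k)!}\left(\frac{C\ln d}{k}\right)^k
  \prod_{i\in\mathcal{I}}\mu_i
  \leq2^NC^k\prod_{i\in\mathcal{I}}(\mu_i\ln d)\ ,
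\end{equation}
and (\ref{main}) is proved.

When the basis is drawn from the Haar measure the logarithm is absent:
\emph{at least half of all bases satisfy}
\begin{equation}\label{haar}
  f\leq(C/\sqrt d)^N\qquad\mbox{\emph{and}}\qquad
  \mu_i\leq8/\sqrt d\quad\mbox{\emph{for all} }i\ .
\end{equation}
This follows from the net argument of~[10]. The unit sphere of $\mathbb{C}^d$
has a $\frac14$-net with at most $9^{2d}$ points, on which every hermitian form
reaches half of its norm. Applying this to both factors, we see that
$\sup_{x,y}|\sum_ig_ip_i|$ is at most four times its maximum over $9^{4d}$
fixed product vectors. For each of them $p$ is uniform on the simplex. It is
thus the vector of $N$ independent exponential variables divided by their sum,
and this sum has mean $N$ and is independent of $p$. For fixed $g$, with
$g_*=\max_i|g_i|$ and $\bar g=\sum_ig_i/N$, Jensen's inequality gives
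\[
  \E\,e^{\pm\theta\sum_ig_ip_i}\leq\prod_i(1\mp\theta g_i/N)^{-1}
  \leq e^{\theta|\bar g|+\theta^2|g|^2/N^2}\ ,\qquad
  \theta=\frac{N}{2(\sqrt d+g_*)}\ .
\]
The mean of the maximum over the net is then at most
\[
  \frac{\ln(2\cdot9^{4d})}{\theta}+|\bar g|+\frac{\theta|g|^2}{N^2}
  \leq\frac{20(\sqrt d+g_*)}{d}+|\bar g|+\frac{|g|^2}{2N\sqrt d}\ .
\]
Averaging over $g$, with $\E g_*\leq\sqrt{2\ln2N}$, we get at most $C/\sqrt d$.
So the convex hull of $0$ and the vectors $p$ has $\omega\leq C/\sqrt d$ for
three quarters of all bases, and (\ref{ury}) gives the first part of
(\ref{haar}). Finally $\mu_i^2=\sup_{x,y}p_i$, and the probability that some
$p_i$ exceeds $16/d$ somewhere on the net is at most
$N9^{4d}e^{-16(N-1)/d}<1/4$. This gives the second part.

When $d=2^n$ we may take as basis the products of $n$ two-qubit Bell states,
the tensor power of the Horodecki tetrahedron. \emph{For this basis}
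\begin{equation}\label{pauli}
  f\geq\left(\frac{c\ln d}{\sqrt d}\right)^N\ .
\end{equation}
The basis states are $(W_u\otimes I)|\Phi\rangle$, where
$|\Phi\rangle=\sum_s|ss\rangle/\sqrt d$ and the Pauli strings $W_u$ are
labelled by $u\in\mathbb{F}_2^{2n}$. A Lagrangian subspace $L$ labels $d$
commuting strings. If $|e\rangle$ runs through their common eigenbasis, the
$d$ basis states with $u\in L$ span the same space as the vectors
$|e\rangle\otimes|\bar e\rangle$. Hence the uniform mixture over $L$ is
separable, and so is that over any coset of $L$, as is well known (see~[20]).
The logarithm in (\ref{pauli}) comes from the large number of these cosets.
The related stabilizer polytope has had its volume radius determined up to a
factor of order $n$~[21]; here it is just such a factor that we must capture.

Let $L$ and $L'$ be independent, uniformly chosen Lagrangian subspaces. By
symmetry a nonzero vector lies in $L$ with probability
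$(d-1)/(N-1)=1/(d+1)$. We also need
\begin{equation}\label{overlap}
  \mathrm{Prob}\,(\dim L\cap L'=j)\leq4\cdot2^{-j(j+1)/2}\ .
\end{equation}
For fixed $L$ there are at most $4\cdot2^{j(n-j)}$ choices of the intersection
$J$. For each there are $2^{(n-j)(n-j+1)/2}$ Lagrangian complements of $L/J$ in
$J^\perp/J$, one for every symmetric binary matrix of size $n-j$. The case
$j=0$ alone gives $2^{n(n+1)/2}$ subspaces, and division by this number yields
(\ref{overlap}).

Now we weight the cosets exponentially and use a second moment estimate, as in
the random energy model~[22]. Put $\lambda=n/(3\sqrt d)$ and
\begin{equation}
  G_{u,L}=\lambda\sum_{v\in u+L}g_v\ ,\qquad
  M_u(g)=\E_L\exp\big(G_{u,L}-\lambda^2d/2\big)\ .
\end{equation}
The vector $M(g)/N$ is the average, over all cosets, of the uniform
distribution on the coset times its exponential weight. Thus
$M(g)/N\in Z(g)K$, where the average weight $Z(g)$ has $\E Z=1$. The odd part
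of $M$ splits as
\begin{equation}\label{odd}
  \tfrac12\big(M(g)-M(-g)\big)=Tg+h\ ,
\end{equation}
where
\[
  (Tg)_u=\E_LG_{u,L}=\frac{\lambda}{d+1}\Big(d\,g_u+\sum_vg_v\Big)\ ,\qquad
  h_u=\E_L\big[e^{-\lambda^2d/2}\sinh G_{u,L}-G_{u,L}\big]\ .
\]
The symmetric matrix $T$ has all its eigenvalues at least $2\lambda/3$.

The Gaussian variables $G=G_{u,L}$ and $G'=G_{u,L'}$ have variance
$\lambda^2d$ and covariance $t=\lambda^22^j$, where $j=\dim L\cap L'$.
Therefore $e^{-\lambda^2d}\,\E\sinh G\sinh G'=\sinh t$ and
$e^{-\lambda^2d/2}\,\E\,G'\sinh G=t$, and we get
$\E h_u^2=\E_{L,L'}(\sinh t-t)$. The sequence $k^22^{-k}$, $k\geq1$, takes the
values $\frac12,1,\frac98$ and then decreases. Since $j\leq n$, it follows that
$t=n^22^{j-n}/9\leq(j^2+1)/4$. Using $\sinh t-t\leq t^3e^t/6$ and
(\ref{overlap}),
\begin{equation}
  \E h_u^2\leq\lambda^6\sum_{j\geq0}8^j\,2^{-j(j+1)/2}\,e^{(j^2+1)/4}
  \leq C\lambda^6\ ,
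\end{equation}
where the series converges because $\frac12\ln2>\frac14$. Consequently
$\E|h|^2\leq CN\lambda^6\leq Cn^62^{-n}\leq C$.

With probability at least $1/2$ we now have both $Z(g)+Z(-g)\leq8$ and
$|h|\leq C$. The first condition places the left side of (\ref{odd}), divided
by $N$, in $4(K-K)$. The second places $h/N$ in $C(K-K)$, since by the
Gurvits--Barnum theorem the weights $(1\pm q_u)/2N$ lie in $K$ whenever
$|q|\leq1$. So $Tg/N\in C(K-K)$ on a set of Gaussian measure at least $1/2$.
Such a set has volume at least $(2\pi)^{N/2}/2\geq1$, and hence
$\vol(K-K)\geq(c\lambda/N)^N$. The Rogers--Shephard inequality~[23],
$\vol(K-K)\leq\binom{2N}{N}\vol K$, now gives $f\geq(c\lambda)^N$, which is
(\ref{pauli}).

Less entangled examples are obtained by splitting $\mathbb{C}^d$ into blocks
of dimension $k=2^n$, when $k$ divides $d$, and using this basis in each of the
$(d/k)^2$ pairs of blocks. Then every $\mu_i$ equals $1/\sqrt k$. A mixture is
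separable exactly when all its blocks are, and the normalized weights in
different blocks are independent and uniform. So $f\geq(c\ln k/\sqrt k)^N$. The
upper bound in (\ref{main}) is therefore of the right order also for these
bases, as long as $k$ is at least a fixed power of $d$.

For the products of Bell states there is a stella octangula for every $n$.
Partial transposition preserves the span of the basis projectors for one pair
of qubits, hence for $n$ pairs, and acts on the weights by an orthogonal
matrix $O$ that fixes $(1,\dots,1)$. The PPT states form the common core of the
simplex and its image. By \v Sid\'ak's inequality~[24] the Gaussian measure of
an intersection of symmetric slabs is at least the product of their measures.
The set where $|u_i|\leq1$ and $|(Ou)_i|\leq1$ for all $i$ thus has measure at
least $(2/3)^{2N}$, and volume at least $1$. Passing to the weights
$(1+u_i)/2N$ we find that the core fills at least $(2e)^{-N}$ of the simplex.
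By (\ref{bell}) and (\ref{pauli}), the separable share of this core lies
between $(c\ln d/\sqrt d)^N$ and $(C\ln d/\sqrt d)^N$, whereas for $n=1$ the
whole core is separable.

Something similar holds for every maximally entangled basis, that of the magic
simplex included. The sum in (\ref{var}) then equals $I$. By (\ref{nck}) and
the argument leading to (\ref{cube}), the PPT states fill at least
$(c/\sqrt{\ln d})^N$ of the simplex. At most a share
$(C(\ln d)^{3/2}/\sqrt d)^N$ of them is separable, so for large $d$ almost all
of them are bound entangled.

Part of the two-qubit picture thus survives in high dimension. Highly
entangled basis states force a small separable region, and every maximally
entangled basis has $\ln f=-(\frac12+o(1))\,d^2\ln d$, which to leading order
is the least possible. But the products of Bell states do not give the smallest
region. By (\ref{haar}) and (\ref{pauli}) their separable fraction exceeds that
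of a generic, slightly less entangled basis by a factor $(c\ln d)^{d^2}$.
Estimates with unspecified constants say nothing about small $d$, and the
numerical bound $f\geq1/2$ of~[6] for two qubits is not proved here. We also
leave open where between the two ends of (\ref{bell}) the magic simplex lies,
and whether an exactly maximally entangled basis can reach the lower end.

\vspace{10mm}
\noindent {\large \textbf{References}} \\[4 pt]
{\small
$[1]$\ \ \AA. Ericsson, Phys. Lett. A \textbf{295} (2002) 256.\\
$[2]$\ \ A. Peres, Phys. Rev. Lett. \textbf{77} (1996) 1413.\\
$[3]$\ \ M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A
  \textbf{223} (1996) 1.\\
$[4]$\ \ R. Horodecki and M. Horodecki, Phys. Rev. A \textbf{54} (1996) 1838.\\
$[5]$\ \ P. K. Aravind, Phys. Lett. A \textbf{233} (1997) 7.\\
$[6]$\ \ R. Singh, R. Kunjwal and R. Simon, arXiv:1307.1454.\\
$[7]$\ \ B. Baumgartner, B. C. Hiesmayr and H. Narnhofer, Phys. Rev. A
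  \textbf{74} (2006) 032327.\\
$[8]$\ \ C. Popp and B. C. Hiesmayr, arXiv:2209.15267 and arXiv:2307.10727.\\
$[9]$\ \ L. Gurvits and H. Barnum, Phys. Rev. A \textbf{66} (2002) 062311.\\
$[10]$\ \ G. Aubrun and S. J. Szarek, Phys. Rev. A \textbf{73} (2006) 022109;
  G. Aubrun, S. J. Szarek and D. Ye, Comm. Pure Appl. Math. \textbf{67} (2014)
  129.\\
$[11]$\ \ U. Haagerup and G. Pisier, Duke Math. J. \textbf{71} (1993) 889;
  U. Haagerup and M. Musat, J. Funct. Anal. \textbf{250} (2007) 588.\\
$[12]$\ \ A. Buchholz, Math. Ann. \textbf{319} (2001) 1.\\
$[13]$\ \ Z. Li and X. Shi, arXiv:2608.06235.\\
$[14]$\ \ A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Invent. Math.
  \textbf{234} (2023) 419, Theorem 1.2 and the inequality following it.\\
$[15]$\ \ G. Aubrun and S. J. Szarek, \emph{Alice and Bob Meet Banach},
  American Mathematical Society (2017).\\
$[16]$\ \ Y.-K. Liu, arXiv:1103.2816; I. Haviv and O. Regev,
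  arXiv:1507.01768.\\
$[17]$\ \ S. Aaronson, X. Chen, E. Hazan, S. Kale and A. Nayak,
  arXiv:1802.09025.\\
$[18]$\ \ W. Burstein, A. Iosevich and B. Krause, arXiv:2609.22568.\\
$[19]$\ \ J. A. Tropp, Found. Comput. Math. \textbf{12} (2012) 389.\\
$[20]$\ \ A. Patra and B. C. Hiesmayr, arXiv:2610.12000.\\
$[21]$\ \ Z. Liu and Z.-W. Liu, arXiv:2609.03944.\\
$[22]$\ \ B. Derrida, Phys. Rev. B \textbf{24} (1981) 2613.\\
$[23]$\ \ C. A. Rogers and G. C. Shephard, Arch. Math. \textbf{8} (1957) 220.\\
$[24]$\ \ Z. \v Sid\'ak, J. Amer. Statist. Assoc. \textbf{62} (1967) 626.\\
}

\end{document}
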